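\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\bD{{\mathbf D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\title{Canonical metrics in every K\"ahler class\\
of a non-uniruled manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Main Results}

This paper studies a fully nonlinear deformation of the constant
scalar curvature equation. When the deformation parameter is large, we
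show that it has exactly one solution in every K\"ahler class of every
compact K\"ahler manifold which is not uniruled. We also show that the
solution minimizes an analogue of the K-energy, and we prove a partial
regularity theorem for it.

Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension
$n$. Write $dd^c=\sqrt{-1}\partial\overline\partial$,
$\Ric(\omega)=-dd^c\log\omega^n$ and
$\kappa=-[\Ric(\omega)]=2\pi c_1(K_M)$. Calabi \cite{calabi} proposed
to single out one metric in the class $[\omega]$ by a condition on its
curvature. The condition considered here is
\begin{equation}\label{eq:main}
(\eta-t\Ric(\eta))^n=c_t\,\eta^n,\qquad \eta\in[\omega],
\end{equation}
where $t>0$ and $c_t$ is a constant. It says that
$\det(I-t\Ric)=1-t\,s(\eta)+O(t^2)$ is constant, $s(\eta)$ being the
scalar curvature. Its limit as $t\to0$ is therefore the constant
scalar curvature equation.

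We allow $t$ to be so large that $[\omega]+t\kappa$ is big but no
longer K\"ahler, so we need a weak formulation. Let
$\eta=\omega+dd^c\varphi\ge0$ with $\varphi$ bounded, and suppose that
$\eta^n=e^F\omega^n$ with $F\in L^1$. Then
$\Ric(\eta)=\Ric(\omega)-dd^cF$ is a current which depends only on
$\eta$. We call $\eta$ a {\it solution} if $\eta-t\Ric(\eta)\ge0$ and
(\ref{eq:main}) holds with the non-pluripolar product on the left and
with
\[
c_t=\vol([\omega]+t\kappa)/[\omega]^n>0 .
\]
This notion is invariant under biholomorphisms.

Let $a>0$ be Tian's invariant of $[\omega]$ \cite{tian87}. It is the
supremum of those $b$ for which $\int_Me^{-b\varphi}\omega^n$ is
bounded over all $\omega$-plurisubharmonic ($\omega$-psh) functions
with $\sup\varphi=0$. Our main result is

\begin{theo}\label{th:main}
Let $M$ be a compact K\"ahler manifold with $K_M$ pseudoeffective, and
let $[\omega]$ be any K\"ahler class.
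\begin{enumerate}
\item Equation (\ref{eq:main}) has a solution for every $t>1/a$.
\item There is $t_0=t_0(M,[\omega])$ such that it has exactly one
solution for every $t\ge t_0$.
\item If $M$ is projective and $[\omega]$ lies in the real
N\'eron-Severi space, then it has at most one solution for every
$t>0$.
\end{enumerate}
\end{theo}

No stability condition is assumed, and the abundance conjecture is not
used.

For extremal metrics only the uniqueness half of such a theorem is
true. It was announced by Chen and Tian \cite{chentian}. The partial
regularity on which their argument rests fails in general \cite{rwn},
and a complete proof was given by Berman and Berndtsson \cite{bb}.
Existence of a constant scalar curvature metric is governed by
properness of the K-energy \cite{chencheng}. When $K_M$ is nef, such
metrics exist in certain classes close to $\kappa$ \cite{sd}. But Ross
\cite{ross} found classes without extremal metrics on a product of two
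curves of large genus.

Equation (\ref{eq:main}) has several close relatives. When $K_M$ is
ample, the coupled K\"ahler-Einstein metrics of Hultgren and Witt
Nystr\"om \cite{hwn} give canonical metrics in every K\"ahler class.
Our equation is their system for two forms with one sign reversed. If
$[\omega]+t\kappa$ is K\"ahler, it is a special case of the coupled
system of Datar and Pingali \cite{dp}, for which uniqueness modulo
automorphisms has been proved by Futaki and Shi \cite{fs}. What
Theorem \ref{th:main} adds is existence in all classes, and existence
and uniqueness after $[\omega]+t\kappa$ has left the K\"ahler cone.
This happens for all large $t$ unless $K_M$ is nef.\footnote{One can
also attach a possibly singular metric to each class by a global
construction, for instance by prescribing Tsuji's supercanonical
volume form \cite{tsuji}. Here, as in Calabi's problem, the metric is
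characterized by an equation for its own curvature.}

Chen and Tian also asserted that a metric of constant scalar curvature
minimizes the K-energy, and this too is proved in \cite{bb}. The
corresponding functional for (\ref{eq:main}) is the functional $\bD_t$
defined in (\ref{eq:D}) below. It is built from the solution of an
auxiliary Aubin-Yau equation, a device which Darvas and Zhang
\cite{dz} use to approximate the K-energy.

\begin{theo}\label{th:min}
In the situation of Theorem \ref{th:main} (2) or (3), let
$\omega+dd^c\varphi_0$ be a solution. Then
$\bD_t(\varphi)\ge\bD_t(\varphi_0)$ for every bounded $\omega$-psh
function $\varphi$, with equality only if $\varphi-\varphi_0$ is
constant.
\end{theo}

A compact K\"ahler manifold has pseudoeffective canonical bundle if
and only if it is not uniruled (\cite{bdpp} in the projective case,
\cite{ou} in general). Using this, we obtain

\begin{coro}\label{cor}
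Let $[\omega]$ be any K\"ahler class on a compact K\"ahler manifold
$M$.
\begin{enumerate}
\item $M$ is not uniruled if and only if (\ref{eq:main}) has solutions
for arbitrarily large $t$.
\item If $K_M$ is nef and $t\ge t_0$, then $[\omega]$ contains exactly
one smooth K\"ahler metric for which $\det(I-t\Ric)$ is constant.
\item If $M\subset\CC P^N$ has degree $d$ and is not uniruled, and
$[\omega]=2\pi c_1({\mathcal O}(1))$, then (\ref{eq:main}) has exactly
one solution for every $t>d$.
\end{enumerate}
\end{coro}

The proofs rest on writing (\ref{eq:main}) as a pair of
Monge-Amp\`ere equations. For a smooth closed real $(1,1)$-form
$\theta$ with big class, put
\[
\theta_\psi=\theta+dd^c\psi,\qquad
\MA_\theta(\psi)=\frac{\langle\theta_\psi^n\rangle}{\vol[\theta]},
\qquad V_\theta=\sup\{\psi\le0:\ \psi\ \mbox{is $\theta$-psh}\}.
\]
We say that $\psi$ has {\it full mass} if $\MA_\theta(\psi)$ is a
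probability measure. It has {\it minimal singularities} if
$\psi-V_\theta$ is bounded, and this implies full mass. On $M$ we take
\[
dV=\omega^n/[\omega]^n,\qquad \eps=1/t,\qquad
\theta=\eps\omega-\Ric(\omega).
\]
If $\eta=\omega_\varphi$ and $\psi=F+\eps\varphi$, then
$\eta-t\Ric(\eta)=t\,\theta_\psi$. Hence $\omega_\varphi$ is a
solution if and only if there is a $\theta$-psh function $\psi$ with
\begin{equation}\label{eq:system}
\MA_\omega(\varphi)=\MA_\theta(\psi)=e^{\psi-\eps\varphi}dV .
\end{equation}
Our regularity result is the following.

\begin{theo}\label{th:reg}
Let $K_M$ be pseudoeffective, let $t>0$, and let $\eta$ be a solution.
\begin{enumerate}
\item There is a constant $C$ with $\eta\le C\omega$ and
$C^{-1}e^{V_\theta}\omega^n\le\eta^n\le Ce^{V_\theta}\omega^n$.
\item $\eta$ is a smooth K\"ahler metric if and only if
$[\omega]+t\kappa$ is a K\"ahler class.
\item If $M$ is projective and $[\omega]$ lies in the real
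N\'eron-Severi space, then $\eta$ is a smooth K\"ahler metric on a
dense Zariski open set.
\end{enumerate}
\end{theo}

These results have definite limits. The solutions need not be
extremal, and nothing new is proved about existence of extremal
metrics. If $K_M$ is not nef, the solutions for large $t$ are
singular. We do not prove part (3) of Theorem \ref{th:main} or of
Theorem \ref{th:reg} for transcendental classes.

\medskip

We now list the results from pluripotential theory which will be used.
In (A)--(C), $\theta$ may be any smooth closed form with big class on
a compact K\"ahler manifold.

\begin{itemize}
\item[(A)] (\cite[Theorem 6.1]{begz}, \cite[Theorem A]{ddl}) If $f$ is
bounded and positive almost everywhere, there is a $\theta$-psh
function $\psi$ with minimal singularities such that
$\MA_\theta(\psi)=e^\psi f\,dV$.

\item[(B)] (\cite[Theorem A and Corollary 2.3]{begz}) Two functions of
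full mass with the same Monge-Amp\`ere measure differ by a constant.
If $\psi$ has full mass and $\psi'$ is any $\theta$-psh function, then
\[
\int_{\{\psi<\psi'\}}\MA_\theta(\psi')\le
\int_{\{\psi<\psi'\}}\MA_\theta(\psi).
\]
Consequently, if $\psi$ has full mass and solves the equation in (A),
and if $\MA_\theta(\psi')\ge e^{\psi'}f\,dV$, then $\psi'\le\psi$.
Indeed, $\{\psi<\psi'\}$ must have measure zero.

\item[(C)] (\cite{begz}, \cite[Sections 2 and 4]{bbgz}) On functions
with minimal singularities there is a nondecreasing functional
$E_\theta$ with $E_\theta(V_\theta)=0$ and
\[
E_\theta(\psi')-E_\theta(\psi)=\frac1{(n+1)\vol[\theta]}\sum_{j=0}^n
\int(\psi'-\psi)\langle\theta_{\psi'}^j\wedge\theta_\psi^{n-j}\rangle .
\]
It satisfies
\[
\int(\psi'-\psi)\MA_\theta(\psi')\le E_\theta(\psi')-E_\theta(\psi)
\le\int(\psi'-\psi)\MA_\theta(\psi),
\]
and both inequalities are strict unless $\psi'-\psi$ is constant.

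\item[(D)] (\cite{kol}) Fix $p>1$ and $B>0$. For each probability
density $f$ with $\|f\|_{L^p(dV)}\le B$ there is a unique bounded
$\omega$-psh function $S(f)$ with $\sup S(f)=0$ and
$\MA_\omega(S(f))=f\,dV$. These functions are bounded in a H\"older
norm, and $S$ is continuous on this set of densities from $L^1$ to
$C^0$.
\end{itemize}

The essential analytic input is an estimate of Guedj and T\^o, which
sharpens work of Guo, Phong, Song and Sturm \cite{gpss}. It requires
no lower bound on the volume form. This matters here, since our volume
forms may vanish.

\begin{theo}[{\cite[Proposition 2.2]{gt}}]\label{th:gt}
Given $p>1$ and $B>0$, there is $C_0=C_0(M,\omega,p,B)$ such that
\[
\osc w\le C_0\,\|\Delta_\chi w\|_{L^\infty}
\]
for every smooth function $w$ and every K\"ahler metric
$\chi\in[\omega]$ with $\|\chi^n/\omega^n\|_{L^p(dV)}\le B$.
\end{theo}

Integrating this estimate gives a Lipschitz bound for $S$.

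\begin{lemm}\label{le:lip}
There is $L=L(M,\omega,p,B)$ with the following property. If $f_0$ and
$f_1=e^gf_0$ are probability densities with $\|f_i\|_{L^p}\le B$, and
$|g|\le\delta$, then $\osc(S(f_1)-S(f_0))\le L\delta$.
\end{lemm}

\begin{proof}
Suppose first that $f_0$ and $f_1$ are smooth and positive, and put
$f_s=(1-s)f_0+sf_1$. Yau's theorem and the implicit function theorem
give a smooth path of K\"ahler potentials $\varphi_s$ with
$\MA_\omega(\varphi_s)=f_s\,dV$. Differentiating in $s$, we get
\[
\Delta_{\omega_{\varphi_s}}\dot\varphi_s=\frac{e^g-1}{1+s(e^g-1)} .
\]
The right side increases with $g$, so its absolute value is at most
\[
\frac{e^\delta-1}{1+s(e^\delta-1)}
+\frac{1-e^{-\delta}}{1-s(1-e^{-\delta})}.
\]
The integral of this over $0\le s\le1$ is $2\delta$. Since
$\|f_s\|_{L^p}\le B$, Theorem \ref{th:gt} gives
$\osc(\varphi_1-\varphi_0)\le2C_0\delta$.

In general, choose smooth positive probability densities
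$f_0^j\to f_0$ in $L^p$, and smooth $g_j\to g$ almost everywhere with
$|g_j|\le\delta$. Then $Z_j=\int e^{g_j}f_0^j\,dV\to1$ and
$e^{g_j}f_0^j/Z_j\to f_1$ in $L^p$. Apply the smooth case with $B+1$
and $\delta+|\log Z_j|$, and pass to the limit by (D).
\end{proof}

Assume now that $K_M$ is pseudoeffective, so that $[\theta]$ is big
for every $\eps>0$. For a bounded $\omega$-psh function $\varphi$, (A)
and (B) give a unique function $\psi_\varphi$ of full mass with
\[
\MA_\theta(\psi_\varphi)=f_\varphi\,dV,\qquad
f_\varphi=e^{\psi_\varphi-\eps\varphi}.
\]
It has minimal singularities, and
$\psi_{\varphi+c}=\psi_\varphi+\eps c$. Define
\begin{equation}\label{eq:D}
T\varphi=S(f_\varphi),\qquad
\bD_t(\varphi)=E_\theta(\psi_\varphi)-\eps E_\omega(\varphi).
\end{equation}
Both are defined on the space $\cP$ of bounded $\omega$-psh functions
modulo constants. This is a closed convex subset of the Banach space
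of bounded functions modulo constants, with norm $\osc$. By
(\ref{eq:system}), the solutions are exactly the fixed points of $T$
in $\cP$.

\begin{lemm}\label{le:ay}
(1) For every $\eps>0$ we have
$|\psi_\varphi-\psi_{\varphi'}|\le\eps\|\varphi-\varphi'\|_{L^\infty}$.
Consequently
\[
|\log(f_\varphi/f_{\varphi'})|\le\eps\osc(\varphi-\varphi'),\qquad
|\bD_t(\varphi)-\bD_t(\varphi')|\le\eps\osc(\varphi-\varphi').
\]
(2) If $p>1$ and $p\,\eps_0<a$, there is $B$ such that
$\|f_\varphi\|_{L^p}\le B$ for all $\varphi\in\cP$ and all
$0<\eps\le\eps_0$.
\end{lemm}

\begin{proof}
If $\varphi\le\varphi'+\delta$, then
$\MA_\theta(\psi_\varphi-\eps\delta)\ge
e^{(\psi_\varphi-\eps\delta)-\eps\varphi'}dV$, so
$\psi_\varphi-\eps\delta\le\psi_{\varphi'}$ by (B). This gives the
first inequality. The other two follow after adding a constant to
$\varphi'$ so that
$\|\varphi-\varphi'\|_{L^\infty}=\frac12\osc(\varphi-\varphi')$.

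For (2), normalize $\sup\varphi=0$. Then
$\int e^{\psi_\varphi}dV\le\int f_\varphi\,dV=1$, so
$\int\psi_\varphi\,dV\le0$. The function $\psi_\varphi$ is psh with
respect to the fixed form $\eps_0\omega-\Ric(\omega)$. Green's formula
for $\omega$ therefore gives $\psi_\varphi\le C_1$, with $C_1$
independent of $\varphi$ and $\eps$. Hence
$f_\varphi\le e^{C_1-\eps_0\varphi}$, which is bounded in $L^p$ by the
definition of $a$.
\end{proof}

The volume of $[\theta]$ may tend to zero with $\eps$, but it does not
enter these estimates. The next lemma is an analogue of the
monotonicity of energy along the Ricci iteration \cite{rub}. We write
$\Ent(\mu|\mu')=\int\log(d\mu/d\mu')\,d\mu\in[0,\infty]$ for the
relative entropy of two probability measures.

\begin{lemm}\label{le:mono}
For every $t>0$ we have $\bD_t(T\varphi)\le\bD_t(\varphi)$, with
equality only if $T\varphi=\varphi$ in $\cP$. In particular, a
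minimizer of $\bD_t$ is a solution.
\end{lemm}

\begin{proof}
Put $\varphi'=T\varphi$, $\mu'=f_{\varphi'}dV$ and
$\mu=f_\varphi\,dV=\MA_\omega(\varphi')$. By (C),
\[
E_\theta(\psi_{\varphi'})-E_\theta(\psi_\varphi)
\le\int(\psi_{\varphi'}-\psi_\varphi)\,d\mu
=-\Ent(\mu|\mu')+\eps\int(\varphi'-\varphi)\,d\mu .
\]
Again by (C), the last integral is at most
$E_\omega(\varphi')-E_\omega(\varphi)$, with equality only if
$\varphi'-\varphi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (1), (2) and of Theorem
\ref{th:min} for $t\ge t_0$]
Let $\eps\le\eps_0<a$ and choose $p>1$ with $p\,\eps_0<a$. Lemmas
\ref{le:lip} and \ref{le:ay} give
\[
\osc(T\varphi-T\varphi')\le L\,\eps\,\osc(\varphi-\varphi'),
\]
where $L$ is independent of $\eps$. By (D), the image of $T$ is
relatively compact in $\cP$. Schauder's fixed point theorem proves
(1).

Now take $\eps_0=a/2$, $p=3/2$ and $t_0=\max(2/a,2L)$. For $t\ge t_0$
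the map $T$ is a contraction of all of $\cP$. So it has a unique fixed
point $\varphi_0$, which proves (2), and $T^k\varphi\to\varphi_0$ for
every $\varphi$. Since $\bD_t$ is continuous, Lemma \ref{le:mono}
gives $\bD_t(\varphi)\ge\bD_t(\varphi_0)$. If equality holds, then
$\varphi$ is a minimizer, so $\varphi=\varphi_0$ in $\cP$.
\end{proof}

For smaller $t$ we replace the contraction by convexity. Assume that
$M$ is projective and that $[\omega]$ lies in the real N\'eron-Severi
space. Choose an effective $\RR$-divisor $\Delta$ with
$2\pi c_1(\Delta)=\eps[\omega]$ and $(M,\Delta)$ klt. Since
$K_M+\Delta$ is big, it has a log canonical model $M\dashrightarrow Z$
\cite[Theorem 1.2]{bchm}. This is a birational contraction onto a
normal projective variety. Take a smooth projective $Y$ with
birational morphisms $\pi:Y\to M$ and $q:Y\to Z$ resolving it. Then
there is a quasi-psh function $\rho$ with
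\[
\pi^*\theta+dd^c\rho=\sigma+[N],
\]
where $\sigma$ is the pull-back of a K\"ahler form on $Z$ and $N$ is
an effective $q$-exceptional $\RR$-divisor. Here $[D]=dd^c\log|z|^2$
for a divisor $D$ with local equation $z$.

Every $\pi$-exceptional divisor is $q$-exceptional, so
$R=N+K_{Y/M}$ is effective and $q$-exceptional. Let $Y^\circ$ be the
complement of the exceptional locus of $q$. Both $\pi$ and $q$ embed
$Y^\circ$, and $Z\setminus q(Y^\circ)$ has codimension at least two.
The ample locus of $[\sigma]$ is the complement of its null locus
\cite{ct}, so it equals $Y^\circ$.

If $\psi$ is $\theta$-psh, then $\pi^*\psi-\rho$ is $\sigma$-psh on
$Y^\circ$. It is $\sigma$-psh on all of $Y$, because psh functions on
the normal space $Z$ extend across codimension two. Thus
$\psi\mapsto\pi^*\psi-\rho$ is an order-preserving bijection onto the
$\sigma$-psh functions. It takes minimal singularities to bounded
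functions, preserves Monge-Amp\`ere measures, and changes the energy
by a constant. We drop $\pi^*$ from the notation, fix a smooth
probability volume form $\Omega$ on $Y$, and define $h$ by
$e^\rho dV=e^h\Omega$. Then $u_\varphi=\psi_\varphi-\rho$ is bounded,
and
\begin{equation}\label{eq:onY}
\MA_\sigma(u_\varphi)=e^{u_\varphi-\eps\varphi+h}\,\Omega,\qquad
dd^ch=\Ric(\Omega)-\eps\omega+\sigma+[R].
\end{equation}
In particular $h$ is quasi-psh, and it is smooth on $Y^\circ$.

\begin{proof}[Proof of Theorem \ref{th:reg}]
We use two known results.
\begin{itemize}
\item Let $\sigma\ge0$ have big class, and let $u$ be a bounded
$\sigma$-psh function with $\sigma_u^n=e^{w_+-w_-}\Omega$. If $w_\pm$
are quasi-psh and $w_-$ is bounded, then $\Delta u$ is locally bounded
on the ample locus of $[\sigma]$ \cite[Appendix B]{bbegz}.
\item A psh function with bounded Laplacian, whose Monge-Amp\`ere
density is positive and H\"older continuous, is locally $C^{2,\gamma}$
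for some $\gamma>0$ \cite{wang}.
\end{itemize}

Let $\eta=\omega_\varphi$. The first result, applied on $M$ with
$w_+=\psi_\varphi$ and $w_-=\eps\varphi$, gives $\eta\le C\omega$. The
bounds on $\eta^n$ hold because $\psi_\varphi-V_\theta$ and $\varphi$
are bounded. This proves (1).

For (3), apply the first result to (\ref{eq:onY}) with
$w_+=u_\varphi+h$. Then $\varphi$ and $u_\varphi$ both have locally
bounded Laplacian on $Y^\circ$. Their common Monge-Amp\`ere density
$e^{u_\varphi-\eps\varphi+h}$ is therefore positive and H\"older
continuous there. By the second result both functions are
$C^{2,\gamma}$. Schauder estimates for the two equations then show
that both are smooth on $Y^\circ$.

If $[\theta]$ is K\"ahler, the same argument applies on any compact
K\"ahler $M$, with $Y=Y^\circ=M$ and $\sigma$ a K\"ahler form in
$[\theta]$. Conversely, if $\eta$ is a smooth K\"ahler metric, then
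$\eta-t\Ric(\eta)$ is smooth and semipositive with positive
determinant, so it is K\"ahler. This proves (2).
\end{proof}

We return to the projective case. Put $W=\int_Y\sigma^n$. For a smooth
closed $(1,1)$-form $\gamma$, a bounded $\sigma$-psh function $u$ and
a bounded $\omega$-psh function $\varphi$, set
\begin{align*}
E^\gamma(u)&=\frac1W\sum_{j=0}^{n-1}\int_Yu\,\gamma\wedge\sigma_u^j
\wedge\sigma^{n-1-j},\\
\cK(u)&=\Ent(\MA_\sigma(u)|\Omega)-E^{\Ric(\Omega)}(u),\\
\cL(\varphi,u)&=E^\omega(u)+\int_Y\varphi\,\MA_\sigma(u),\\
\cM(\varphi,u)&=\Ent(\MA_\sigma(u)|\Omega)
+\int_Y(\eps\varphi-u-h)\MA_\sigma(u)+E_\sigma(u)-\eps E_\omega(\varphi).
\end{align*}
By (\ref{eq:onY}), $\cM(\varphi,u_\varphi)$ equals $\bD_t(\varphi)$ up
to a fixed constant, which we absorb into $\bD_t$. The divisor $R$
enters (\ref{eq:onY}) with the wrong sign for convexity. The next
lemma shows that it contributes nothing, because it is exceptional.

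\begin{lemm}\label{le:split}
Up to an additive constant,
\[
\cM(\varphi,u)=\cK(u)+\eps\cL(\varphi,u)-nE_\sigma(u)
-\eps E_\omega(\varphi).
\]
\end{lemm}

\begin{proof}
For smooth $k$, integration by parts gives
\begin{equation}\label{eq:parts}
\int_Yk\,(\MA_\sigma(u)-\MA_\sigma(0))=E^{dd^ck}(u).
\end{equation}
Let $D$ be a component of $R$, with defining section $z$ and a
Hermitian metric of curvature $\Theta$. For
$k_\delta=\log(|z|^2+\delta)$ we have
\[
\Theta+dd^ck_\delta=\frac{\delta}{|z|^2+\delta}\,\Theta+P_\delta,
\qquad P_\delta\ge0 .
\]
Wedge this with $Q=\sigma_u^j\wedge\sigma^{n-1-j}$. The left side has
integral zero, since $\dim q(D)\le n-2$. The first term on the right
tends to zero in total variation, since $Q$ puts no mass on $D$. Hence
the positive measure $P_\delta\wedge Q$ also tends to zero in mass. As
$u$ is bounded, $E^{dd^ck_\delta}(u)\to E^{-\Theta}(u)$.

By monotone convergence, (\ref{eq:parts}) therefore holds for
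$k=\log|z|^2$ with the term $[D]$ omitted from $dd^ck$. It follows
that
\[
\int_Yh\,\MA_\sigma(u)=E^{\Ric(\Omega)-\eps\omega+\sigma}(u)
+\mbox{const}.
\]
The lemma follows from this and from
$\int u\,\MA_\sigma(u)+E^\sigma(u)=(n+1)E_\sigma(u)$.
\end{proof}

Let $\Sigma=\{\tau\in\CC:\ 0<s={\rm Re}\,\tau<1\}$. Two bounded
$\sigma$-psh functions $u_0,u_1$ are joined by a weak geodesic
$U(\tau,\cdot)=u_s$ \cite[Section 2.2]{bern}. It is the largest
$\sigma$-psh function on $\Sigma\times Y$ which is independent of
${\rm Im}\,\tau$ and lies below $(1-s)u_0+su_1$. It is convex and
uniformly Lipschitz in $s$, it attains the boundary values, and it
satisfies $\sigma_U^{n+1}=0$. Also $E_\sigma(u_s)$ is affine.

Given bounded $\omega$-psh functions $\varphi_0$ and $\varphi_1$, let
$\Phi=(\varphi_s)$ be the weak geodesic between them. Let $U=(u_s)$ be
the weak geodesic between $u_0=u_{\varphi_0}$ and $u_1=u_{\varphi_1}$.

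\begin{lemm}\label{le:chord}
For $0\le s\le1$,
\[
\cM(\varphi_s,u_s)\le(1-s)\bD_t(\varphi_0)+s\bD_t(\varphi_1).
\]
If equality holds for all $s$, then $\omega_\Phi\wedge\sigma_U^n=0$ on
$\Sigma\times Y$.
\end{lemm}

\begin{proof}
We use Lemma \ref{le:split}. Its last two terms are affine in $s$. The
function $\cL(\varphi_s,u_s)$ is continuous on $[0,1]$, and it is
$1/W$ times the fiber integral of
\[
\Phi\,\sigma_U^n+U\,\omega\wedge\sum_{j=0}^{n-1}\sigma_U^j\wedge
\sigma^{n-1-j}.
\]
Applying $dd^c$ to this current gives
$\omega_\Phi\wedge\sigma_U^n\ge0$. So $\cL(\varphi_s,u_s)$ is convex,
and it is affine only if this measure vanishes. It remains to prove
\begin{equation}\label{eq:chordK}
\cK(u_s)\le(1-s)\cK(u_0)+s\cK(u_1).
\end{equation}

In a K\"ahler class, $\cK$ is the K-energy up to a constant and a
multiple of $E_\sigma$. There (\ref{eq:chordK}) is the convexity
theorem of \cite{bb}, in the finite energy form of
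\cite[Theorem 1.2]{bdl}. We reduce to that case by approximation, as
in \cite{dl}. Let $\sigma^\delta=\sigma+\delta\omega_Y$ with
$\omega_Y$ K\"ahler. By (A) there are bounded $\sigma^\delta$-psh
functions $u_i^\delta$ with
\[
(\sigma^\delta+dd^cu_i^\delta)^n=e^{u_i^\delta-u_i}\sigma_{u_i}^n,
\qquad i=0,1 .
\]
By (B), $u_i\le u_i^\delta\le u_i^{\delta'}$ for $\delta<\delta'$. The
total masses tend to $W$, so $u_i^\delta$ decreases to $u_i$. The
densities are uniformly bounded and converge almost everywhere, so the
entropies at the two ends converge.

The geodesics $u_s^\delta$ decrease to $u_s$, by their definition as
envelopes. By Bedford-Taylor continuity, the terms $E^{\Ric(\Omega)}$
converge and the Monge-Amp\`ere measures converge weakly. Entropy is
weakly lower semicontinuous, so (\ref{eq:chordK}) follows.
\end{proof}

\begin{lemm}\label{le:minimizer}
Every solution minimizes $\bD_t$. If $\varphi_0$ and $\varphi_1$ are
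solutions, then every $\varphi_s$ is a solution, $u_s=u_{\varphi_s}$,
and $\omega_\Phi\wedge\sigma_U^n=0$.
\end{lemm}

\begin{proof}
For any $\varphi_0$, put $u_0=u_{\varphi_0}$ and
$\mu_0=\MA_\sigma(u_0)$. For any pair $(\varphi,u)$ put
$\mu=\MA_\sigma(u)$. By (\ref{eq:onY}),
\begin{align*}
\cM(\varphi,u)-\bD_t(\varphi_0)=\Ent(\mu|\mu_0)
&+\Big[E_\sigma(u)-E_\sigma(u_0)-\int(u-u_0)\,d\mu\Big]\\
&+\eps\Big[\int(\varphi-\varphi_0)\,d\mu-E_\omega(\varphi)
+E_\omega(\varphi_0)\Big].
\end{align*}
The first bracket is nonnegative by (C). Taking $\varphi_0=\varphi$,
we obtain
\begin{equation}\label{eq:MD}
\cM(\varphi,u)\ge\bD_t(\varphi),\ \mbox{with equality only if
$u-u_\varphi$ is constant.}
\end{equation}

Now let $\varphi_0$ be a solution, so that
$\mu_0=\MA_\omega(\varphi_0)$. Let $m$ be the total variation norm of
$\mu-\mu_0$. By (C), the second bracket is at least
$-m\|\varphi-\varphi_0\|_{L^\infty}$. By Pinsker's inequality,
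$\Ent(\mu|\mu_0)\ge m^2/2$. Hence
\[
\cM(\varphi,u)-\bD_t(\varphi_0)\ge
-\tfrac12\eps^2\|\varphi-\varphi_0\|_{L^\infty}^2 .
\]
Apply this to $(\varphi_s,u_s)$ and use Lemma \ref{le:chord}. We get
$s(\bD_t(\varphi_1)-\bD_t(\varphi_0))\ge-Cs^2$, and letting $s\to0$
shows that $\varphi_0$ is a minimizer.

If $\varphi_1$ is also a solution, then
\[
\min\bD_t\le\bD_t(\varphi_s)\le\cM(\varphi_s,u_s)\le\min\bD_t .
\]
So $\varphi_s$ is a solution by Lemma \ref{le:mono}, and
$\omega_\Phi\wedge\sigma_U^n=0$ by Lemma \ref{le:chord}. By
(\ref{eq:MD}), $u_s=u_{\varphi_s}+c(s)$. Both $E_\sigma(u_s)$ and
$E_\sigma(u_{\varphi_s})=\min\bD_t+\eps E_\omega(\varphi_s)$ are
affine. Thus $c$ is affine, and it vanishes at both ends.
\end{proof}

The last step uses the curvature formula along the leaves of a
Monge-Amp\`ere foliation. It goes back to Bedford and Burns
\cite{bedb}, and it is the trace of \cite[Lemma 1.10]{chentian}. Let
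$G(\tau,z)$ be a $C^4$ psh function on an open set of
$\CC\times\CC^n$, strictly psh in $z$, with $(dd^cG)^{n+1}=0$. Let
$\xi=\partial/\partial\tau+v$ span the kernel of $dd^cG$, where $v$ is
tangent to $\CC^n$. Then
\begin{equation}\label{eq:leaf}
\partial\overline\partial\log\det(G_{i\bar j})\,(\xi,\bar\xi)
=|\overline\partial_zv|^2 ,
\end{equation}
where the norm is that of the metric $(G_{i\bar j})$. This is a
pointwise identity, and it does not depend on the partial regularity
theory of \cite{chentian}.

\begin{proof}[Proof of Theorem \ref{th:main} (3) and of the rest of
Theorem \ref{th:min}]
Let $\varphi_0$ and $\varphi_1$ be solutions. By Lemma
\ref{le:minimizer} and the proof of Theorem \ref{th:reg}, each
$\varphi_s$ and each $u_s$ is smooth on $Y^\circ$, and
\begin{equation}\label{eq:path}
\MA_\omega(\varphi_s)=\MA_\sigma(u_s)=e^{u_s-\eps\varphi_s+h}\,\Omega .
\end{equation}

{\it Regularity in $s$.} Fix coordinate balls
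$B\Subset B'\Subset Y^\circ$. For each integer $m$, the set of $s$ for
which $\varphi_s$ and $u_s$ have $C^{20}(B')$ norm at most $m$ is
closed. These sets cover $[0,1]$. By Baire's theorem, the union $I_B$
of their interiors is open and dense.

Work on an interval where such a bound holds. The forms
$\omega_{\varphi_s}$ and $\sigma_{u_s}$ are uniformly positive on
$B'$, because their determinants are bounded below. Take logarithms in
(\ref{eq:path}) and subtract the equations at $s$ and $s'$. This gives
a linear uniformly elliptic system for $\varphi_s-\varphi_{s'}$ and
$u_s-u_{s'}$, coupled only in order zero. These differences are
$O(|s-s'|)$ uniformly, so interior estimates make them $O(|s-s'|)$ in
$C^{19}(B)$.

Now mollify $\Phi$ in $s$. The Monge-Amp\`ere measure of the mollified
function is a constant multiple of
$(\ddot\varphi_s-|\partial\dot\varphi_s|^2_{\omega_{\varphi_s}})
\det\omega_{\varphi_s}$, evaluated on the mollification. As the
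mollification is removed, $\omega_{\varphi_s}$ converges uniformly,
$\partial\dot\varphi_s$ converges boundedly almost everywhere, and
$\ddot\varphi_s\ge0$ converges weakly as a measure. Since
$\omega_\Phi^{n+1}=0$, we obtain
\[
\ddot\varphi_s=|\partial\dot\varphi_s|^2_{\omega_{\varphi_s}}
\]
in the sense of distributions. Repeated use of this equation trades
derivatives on $B$ for derivatives in $s$, so $\Phi$ is $C^4$ over
$I_B\times B$. The same holds for $U$.

{\it A holomorphic vector field.} On this set let
$\xi=\partial/\partial\tau+v$ span the kernel of $\sigma_U$. Since
$\omega_\Phi\ge0$ and $\omega_\Phi\wedge\sigma_U^n=0$, the vector
$\xi$ also lies in the kernel of $\omega_\Phi$. Thus $v$ is the
$(1,0)$-gradient of $-\dot\varphi_s/2$ with respect to
$\omega_{\varphi_s}$. By (\ref{eq:onY}) and (\ref{eq:path}),
\[
dd^c\log\det(\sigma_{u_s})=\sigma_U-\eps\,\omega_\Phi ,
\]
where $dd^c$ acts in all $n+1$ variables. The right side vanishes on
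$\xi$, so (\ref{eq:leaf}) shows that $v$ is holomorphic on $B$.

Cover $Y^\circ$ by countably many balls $B$, and let $I$ be the
intersection of the sets $I_B$ with $(0,1)$. It is dense. For
$s\in I$, the $(1,0)$-gradient of $\dot\varphi_s$ is holomorphic on
all of $Y^\circ$.

{\it The vector field vanishes.} Fix $s\in I$. The variety $Z$ is
normal and $Z\setminus q(Y^\circ)$ has codimension at least two, so
$v$ extends to a vector field on $Z$. Since $Z$ is birational to $M$,
it is not uniruled. Hence ${\rm Aut}_0(Z)$ contains no nontrivial
connected linear algebraic group, and by Chevalley's theorem it is
compact. The flow of ${\rm Re}\,v$ therefore comes arbitrarily close
to the identity at arbitrarily large times.

For dimension reasons, the orbit of almost every point $x$ stays in
$q(Y^\circ)$. Along this orbit $\dot\varphi_s$ is nonincreasing, and
it decreases strictly at first if $v(x)\ne0$. This is impossible,
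because the orbit returns arbitrarily close to $x$ and
$\dot\varphi_s$ is continuous at $x$. So $v=0$, and $\dot\varphi_s$ is
constant on $Y^\circ$.

For $x,y\in Y^\circ$, the convex functions $s\mapsto\varphi_s(x)$ and
$s\mapsto\varphi_s(y)$ thus have the same derivative on a dense set.
They differ by a constant. Hence $\varphi_1-\varphi_0$ is constant on
$Y^\circ$, and so on $M$. This proves Theorem \ref{th:main} (3).
Theorem \ref{th:min} now follows from Lemmas \ref{le:mono} and
\ref{le:minimizer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If there is a solution for $t$, then $\kappa+[\omega]/t$ is
pseudoeffective. The pseudoeffective cone is closed, so (1) follows
from Theorem \ref{th:main}.

If $K_M$ is nef, then $[\omega]+t\kappa$ contains a K\"ahler form
$\chi$, and the solution is smooth by Theorem \ref{th:reg}.
Conversely, let $\eta\in[\omega]$ be a K\"ahler metric with
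$\det(I-t\Ric)$ constant. Integration shows that the constant is
$c_t>0$. Write $\eta-t\Ric(\eta)=\chi+dd^cw$. This form is positive at
a minimum of $w$ and is nowhere degenerate, so it is positive
everywhere. Thus $\eta$ is a solution, which proves (2).

In (3), $a$ is the infimum of the log canonical thresholds of
effective ${\mathbb Q}$-divisors which are ${\mathbb Q}$-linearly
equivalent to a hyperplane section \cite{dem}. Such a divisor has
multiplicity at most $d$ at each point, so $a\ge1/d$. Now apply
Theorem \ref{th:main} (1) and (3).
\end{proof}

We close by relating the two ends of the family to the classical
equations. If $c_1(M)=0$, the Ricci flat metric is a solution for
every $t$. More generally we have

\begin{prop}
Let $K_M$ be pseudoeffective.
\begin{enumerate}
\item If $[\omega]$ contains a metric $\eta_0$ of constant scalar
curvature, then there are smooth solutions $\eta_t$ for small $t>0$,
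and they converge smoothly to $\eta_0$ as $t\to0$.
\item If $K_M$ is big, then as $t\to\infty$ the measures
$\eta_t^n/[\omega]^n$ converge in $L^1$ to the normalized volume form
of the singular K\"ahler-Einstein metric of $M$. The potentials of
$\eta_t$, normalized by $\sup=0$, converge uniformly.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), put $\eta=\eta_0+dd^c\varphi$ and
$c_t=([\omega]+t\kappa)^n/[\omega]^n$. The expression
\[
\frac{c_t\,\eta^n-(\eta-t\Ric(\eta))^n}{t\,\eta_0^n}
\]
is polynomial in $t$ and has mean zero with respect to $\eta_0^n$. At
$t=0$ it equals $(s(\eta)-s(\eta_0))\,\eta^n/\eta_0^n$. Its derivative
in $\varphi$ at $(0,0)$ is minus the Lichnerowicz operator. The kernel
consists of the constants, because a nonzero holomorphic vector field
with a zero would make $M$ uniruled \cite{lieb}. The implicit function
theorem in each $C^{k,\gamma}$, together with Theorem \ref{th:reg}
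(2), gives (1).

For (2), let $\theta_0=-\Ric(\omega)$, and let $\psi_\infty$ be the
solution of $\MA_{\theta_0}(\psi_\infty)=e^{\psi_\infty}dV$ given by
(A). This measure is the normalized K\"ahler-Einstein volume form
\cite{begz}. By Lemma \ref{le:ay} and (D), the normalized potential
$\varphi$ of $\eta_t$ satisfies $-A\le\varphi\le0$, with $A$
independent of $t\ge t_0$. Put
$b=\log(\vol[\theta]/\vol[\theta_0])+\eps A$. The volume is
continuous, so $b\to0$ as $t\to\infty$. Since $\theta\ge\theta_0$,
\[
\MA_\theta(\psi_\infty-b)\ge e^{(\psi_\infty-b)-\eps\varphi}\,dV .
\]
By (B), $\psi_\varphi\ge\psi_\infty-b$, and so
$f_\varphi\ge e^{-b}e^{\psi_\infty}$. Both $f_\varphi$ and
$e^{\psi_\infty}$ are probability densities, so their $L^1$ distance
is at most $2(1-e^{-b})$. The last assertion follows from (D).
\end{proof}

\end{document}
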